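# Width bounds and sharp stability for the extinction time of mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Du, Park and Youn proved that a weak mean curvature flow of closed hypersurfaces in $\mathbb R^{n+1}$ cannot outlive the round sphere of the same area. We improve their theorem in two ways, answering two of their questions. First, we show that it is the case $k=n$ of a sharp estimate in terms of the $k$-dimensional min-max width, valid for every domain and every $1\le k\le n$. For mean curvature flow this gives
$$T_{\rm ext}(\Omega)\le \frac1{2k}\Big(\frac{\omega_1^k(\partial\Omega)}{|\mathbb S^k|}\Big)^{2/k}$$
whenever $\Omega$ is $(n-k)$-convex. The constant is optimal, and for $k<n$ the inequality fails among $(n-k+1)$-convex domains. Second, we prove stability with the optimal exponent. The relative loss of lifespan bounds the isoperimetric deficit of an arbitrary domain linearly. For Brakke flows of dimension at least two and any codimension, it bounds the squared distance of the initial measure from a round sphere.

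## 1. Introduction

An upper bound for the lifespan of a mean curvature flow in terms of its initial size is a parabolic counterpart of the isoperimetric inequality. Write
$$\sigma_k=|\mathbb S^k|,\qquad \tau_k(L)=\frac1{2k}\Big(\frac L{\sigma_k}\Big)^{2/k},$$
so that $\tau_k(L)$ is the lifespan of a round $k$-sphere of area $L$. A *domain* is a bounded connected open set $\Omega\subset\mathbb R^{n+1}$ with smooth boundary. Its perimeter is $P(\Omega)$, and its level set flow has extinction time $T_{\rm ext}(\Omega)$.

Evans and Spruck [ES] showed that $T_{\rm ext}\le C_nP(\Omega)^{2/n}$. Brandolini, Cicalese, Nitsch and Trombetti [BCNT] found the best constant for mean convex flows that remain smooth. Choi, Du, Park and Youn [CDPY] removed both restrictions and proved
$$T_{\rm ext}(\Omega)\le\tau_n(P(\Omega)),\tag{1.1}$$
with equality only for balls.

For a long thin domain, (1.1) is far from the truth, because the lifespan is governed by the cross-sections. Colding and Minicozzi [CM] captured this for convex hypersurfaces, using sweepouts by closed curves and by two-spheres. Calle, Kleene and Kramer [CKK] treated other speeds, and two-convex flows up to the first singular time. In [CDPY, Remark 6.5] it is asked whether
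$$T_{\rm ext}(\Omega)\le\tau_k\big(\omega_1^k(\partial\Omega)\big)\tag{1.2}$$
holds and is optimal for some class of flows, such as convex ones. Here $\omega_1^k$ is the first $k$-dimensional width (see Section 2). The same remark asks for a quantitative version of (1.1).

### 1.1. Main results

Let $\kappa_1\le\dots\le\kappa_n$ be the principal curvatures of $\partial\Omega$. The domain is *$m$-convex* if $\kappa_1+\dots+\kappa_m\ge0$. Let $T_k(\Omega)$ be the extinction time of the level set flow with inward speed $\kappa_{n-k+1}+\dots+\kappa_n$.

**Theorem 1.1 (Width estimate).** *For every domain $\Omega\subset\mathbb R^{n+1}$ and every $1\le k\le n$,*
$$T_k(\Omega)\le\tau_k\big(\omega_1^k(\partial\Omega)\big).$$
*Balls give equality for every $k$.*

Since $T_n=T_{\rm ext}$ and $\omega_1^n(\partial\Omega)\le P(\Omega)$, the case $k=n$ contains (1.1). The other cases have the following consequences for mean curvature flow.

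**Theorem 1.2 (Optimal width estimates for mean curvature flow).** *Let $1\le k<n$.*

*(a) If $\Omega$ is strictly mean convex, then*
$$T_{\rm ext}(\Omega)\le\theta_k(\Omega)\,\tau_k\big(\omega_1^k(\partial\Omega)\big),\qquad \theta_k(\Omega):=\max_{\partial\Omega}\frac{\kappa_{n-k+1}^++\dots+\kappa_n^+}{H}.$$
*Equality holds if and only if $\Omega$ is a ball.*

*(b) Inequality (1.2) holds for every $(n-k)$-convex domain. Its constant is optimal, even among convex domains.*

*(c) Inequality (1.2) fails for some contractible, strictly $(n-k+1)$-convex domain.*

Thus, for $k<n$, inequality (1.2) holds for all $m$-convex domains exactly when $m\le n-k$. The flows may pass through singularities. The bounds also apply to every integral Brakke flow starting from $\partial\Omega$, since such a flow stays inside the level set flow [Ilm, 10.7].

For the stability theorem, let $\mathcal D(\Omega)=1-|\Omega|/|B|$, where $B$ is a ball with the same perimeter as $\Omega$. For a finite measure $\mu$ on $\mathbb R^N$ and a round $n$-sphere $S$, put $|\mu|=\mu(\mathbb R^N)$ and
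$$d(\mu,S)=\sup\Big\{\Big|\int\varphi\,d\mu-\int_S\varphi\,d\mathcal H^n\Big|:\ \varphi\in C^1,\ |\varphi|\le1,\ |D\varphi|\le1\Big\}.$$

**Theorem 1.3 (Sharp stability).**

*(a) For every $n\ge1$ there is $c_n>0$ such that every domain $\Omega\subset\mathbb R^{n+1}$ satisfies*
$$T_{\rm ext}(\Omega)\le\big(1-c_n\mathcal D(\Omega)\big)\,\tau_n(P(\Omega)).$$

*(b) Let $2\le n<N$. Let $\{\mu_t\}$ be an integral $n$-dimensional Brakke flow in $\mathbb R^N$ with $|\mu_0|=\sigma_n$ and extinction time $T$. Then some round $n$-sphere $S$ of radius one satisfies*
$$d(\mu_0,S)^2\le C(n,N)\,(1-2nT).$$

*Neither $\mathcal D$ in (a) nor $d^2$ in (b) can be replaced by a lower power.*

By [FMP], part (a) also bounds the squared Fraenkel asymmetry of $\Omega$ by the relative loss of lifespan.

### 1.2. Proof strategy

Suppose first that the flow is convex and that its width is realized by a smooth minimal submanifold $\Sigma^k$ of the moving hypersurface. The Euclidean mean curvature of $\Sigma$ has length $\operatorname{tr}_\Sigma A\in[0,H]$. As in [CM], this gives
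$$\frac d{dt}|\Sigma|\le-\int_\Sigma|H_\Sigma|^2\le-k^2\sigma_k^{2/k}|\Sigma|^{1-2/k}.$$
For $k\ge3$ the last step is a theorem of Case and Mengesha [CaM]. Integration would give (1.2).

In general both the flow and $\Sigma$ are singular, $\operatorname{tr}_\Sigma A$ has no sign, and one min-max varifold need not determine the derivative of the width. We therefore replace the flow by a smooth conformal weight that is large inside the moving region. We then turn time into a very long space direction and apply the Almgren–Pitts theorem in space-time. The width is never differentiated.

For stability, compactness makes an almost extremal flow smooth and nearly round at a fixed positive time, where a second variation estimate applies. A Gronwall argument carries that estimate backward to time zero, across all singularities and mass drops.

### 1.3. Outline of proof

Section 2 collects known results. Section 3 proves the Sobolev inequality that we need on varifolds. Section 4 contains the min-max argument, Section 5 constructs barriers, and Section 6 studies almost extremal flows. The theorems are proved in Section 7.

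## 2. Preliminaries

**Level set flows.** We identify a $k$-plane $Q$ with the orthogonal projection onto it, and write $\operatorname{tr}_Q$ for the trace over $Q$. The flow defining $T_k$ is governed by the Ambrosio–Soner equation
$$\partial_tv=\min\{\operatorname{tr}_QD^2v:\ \dim Q=k,\ Q\perp Dv\}.\tag{2.1}$$
For bounded uniformly continuous data, viscosity solutions exist and obey the comparison principle. They are preserved by composition with continuous nondecreasing functions [CGG, AS].

Choose a smooth $v_0$ that is positive in $\Omega$, negative outside $\overline\Omega$, equal to the signed distance near $\partial\Omega$, and constant near infinity. If $v$ is the solution with this initial value, then $T_k(\Omega)=\sup\{t:\max v(\cdot,t)\ge0\}$. Comparison with multiples of $v_+$ gives the following criterion.

(2.2) *If a bounded Lipschitz subsolution $w\ge0$ of (2.1) vanishes outside $\Omega$ at time $0$ and is positive somewhere at time $t$, then $T_k(\Omega)>t$.*

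**Widths.** Homology has $\mathbb Z_2$ coefficients. A *family* in a closed Riemannian manifold $Z$ is a flat-continuous map $\Phi:X\to\mathcal Z_k(Z;\mathbb Z_2)$ with no concentration of mass, where $X$ is a finite cubical complex. Almgren's gluing construction gives natural, homotopy invariant maps $H_j(X)\to H_{k+j}(Z)$.

The family is *essential* if one of these maps is nonzero. It is a *sweepout* if the fundamental class lies in the image. The width $\omega_1^k(Z)$ is the infimum of $\sup_x\mathbf M(\Phi(x))$ over all sweepouts [LMN, §2].

**Theorem 2.1 (Almgren–Pitts).** *Let $1\le k<\dim Z$. If $Z$ carries an essential family of $k$-cycles of mass at most $L$, then it contains a nonzero stationary integral $k$-varifold of mass at most $L$.*

See [Alm] and [Pit, 3.13, 4.10], with [MN] and [LMN, §2] for general parameter complexes and discretization. When $j=0$, one simply minimizes mass in a homology class.

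**Varifolds and Brakke flows.** We identify an integral varifold with its weight $\mu$. Its mean curvature vector is defined by $\int\operatorname{div}X\,d\mu=-\int H\cdot X\,d\mu$, where the divergence is tangential. It is normal almost everywhere [Bra]. The tangential gradient is denoted by $\nabla$.

An integral Brakke flow consists of measures $\mu_t$ that are integral varifolds for almost every $t$ and satisfy
$$\int\varphi\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\varphi+D\varphi\cdot H-\varphi|H|^2\big)\,d\mu_t\,dt\qquad(0\le\varphi\in C^1_c).$$
If the mass is finite, a cutoff allows $\varphi$ to be constant near infinity. Huisken's monotonicity formula gives
$$(4\pi(t-s))^{-n/2}\int e^{-|y-x|^2/4(t-s)}\,d\mu_s(y)\ge1\qquad(x\in\operatorname{spt}\mu_t,\ s<t).\tag{2.3}$$
In particular, a flow of finite mass has compact support at positive times.

Finally, take $k=n$ and $E_t=\{v(\cdot,t)>-\eta\}$. For all but countably many small $\eta>0$ this level does not fatten. By [Ilm, 8.1, 11.4], there is then an integral Brakke flow starting from $\partial E_0$ such that, for almost every $t$,
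$$\mu_t\ge\mathcal H^n\llcorner\partial^*E_t,\qquad|E_t\triangle E_0|\le(t+\sqrt t)P(E_0).\tag{2.4}$$

## 3. The sharp Sobolev inequality on varifolds

For smooth submanifolds the next inequality is due to Case and Mengesha [CaM]. We need it on varifolds, so we include a proof, without claiming it as a new result. The proof adapts the argument of OpenAI [OAI] for extremal cycles, as streamlined by Lytchak [Lyt], with an approximate minimizer in place of an exact one.

**Proposition 3.1.** *Let $k\ge3$ and $p=\frac{2k}{k-2}$. Let $\mu\neq0$ be a compactly supported integral $k$-varifold in $\mathbb R^N$ with $H\in L^2(\mu)$. For all $u\in C^1$,*
$$E(u):=\int\Big(|\nabla u|^2+\frac{k-2}{4k}|H|^2u^2\Big)d\mu\ \ge\ \frac{k(k-2)}4\,\sigma_k^{2/k}\,\|u\|_p^2 .$$

*Proof.* Put $a=2/(k-2)$, so that $p=2+2a$. The number $Y=\inf E(u)/\|u\|_p^2$ is positive by the nonsharp Sobolev inequality [All, §7]. Integration by parts shows that $E$ is closable. Hence the completion $\mathcal V$ of $C^1$ embeds in $L^p$, and its bounded elements obey the chain and product rules.

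*Step 1: an approximate minimizer.* Apply Ekeland's principle to the lower semicontinuous function $u^p\mapsto E(u)\in[0,\infty]$ on the probability densities in $L^1(\mu)$. For each $\eta'>0$ we obtain $u\ge0$ with $\|u\|_p=1$ and $E(u)\le Y+\eta'$, such that every competitor $v$ satisfies
$$E(v)\ge E(u)-\eta'\|v^p-u^p\|_1.$$
Take $v=|u-t\varphi|/\|u-t\varphi\|_p$ with $\varphi\ge0$, and let $t\downarrow0$. This gives $E(u,\varphi)\le(E(u)+p\eta')\int u^{p-1}\varphi$. So for any $\eta\in(0,1)$ we can arrange that
$$E(u,\varphi)\le K\int u^{p-1}\varphi\,d\mu\quad(0\le\varphi\in\mathcal V),\qquad K=(1+\eta)Y.\tag{3.1}$$
The Brezis–Kato argument and Moser iteration use only (3.1), the chain rule and $Y>0$. They show that $u$ is bounded. Let $\nu$ be the probability measure $u^p\mu$.

*Step 2: a supersolution.* Fix $y$ and $\varepsilon>0$. Put $s=|x-y|^2+\varepsilon^2$ and $g=s^{-1/a}$. The first variation formula for $\varphi Dg$ gives
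$$E(g,\varphi)=\int\ell\varphi\,d\mu,\qquad \ell=k(k-2)s^{-1-k/2}\Big(\varepsilon^2+\Big|(x-y)^\perp+\frac s{2k}H\Big|^2\Big).$$
For $\mu$-almost every $y$, the point $y$ is a Lebesgue point of $u$ and has a tangent plane of multiplicity at least one. Also $k\int_{\mathbb R^k}(1+|x|^2)^{-1-k/2}dx=\sigma_{k-1}$. At such $y$, inequality (3.1) with $\varphi=g$ yields
$$\liminf_{\varepsilon\to0}K\int u^{p-1}g\,d\mu\ge(k-2)\sigma_{k-1}u(y).\tag{3.2}$$

*Step 3: a monotone quantity.* Put $w=u/g$, $\rho=w^a=u^as$ and $\bar\rho=\int\rho\,d\nu$. For $F\in C^1[0,\infty)$ with $F(0)=0$, let $G(w)=\int_0^w(F')^2$. Then $F(w)^2\le wG(w)$. The identity
$$E(g\phi,g\psi)=\int(g^2\nabla\phi\cdot\nabla\psi+\ell\phi\psi)\,d\mu$$
and (3.1) therefore give
$$Y\Big(\int\Big|\frac{F(w)}w\Big|^pd\nu\Big)^{2/p}\le E(gF(w))\le E(u,gG(w))\le K\int\frac{G(w)}w\,d\nu.$$
The choice $F=w^{1+a/2}$ shows that
$$\|\rho\|_{L^{1+a}(\nu)}\le C_k\bar\rho.\tag{3.3}$$
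The choice $F=w(1+\lambda w^a)^{-1/a}$ shows that $I\le(1+\eta)^{1+a}J^{1+a}$, where
$$I(\lambda)=\int(1+\lambda\rho)^{-k}d\nu,\qquad J(\lambda)=\int_0^1I(\lambda t^a)\,dt.$$
Since $I=J+a\lambda J'$, the function $\Theta(\lambda)=\big(J^{-a}-(1+\eta)^{1+a}\big)/\lambda$ is nondecreasing. Its limit at infinity is
$$\Big(b\int u^{p-1}g\,d\mu\Big)^{-a},\qquad b=\int_0^\infty(1+t^a)^{-k}dt=\frac{k\sigma_k}{2^k\sigma_{k-1}}.$$
By (3.3), $J\le1-(k-2)\lambda\bar\rho+C_k(\lambda\bar\rho)^{1+\min(a,1)}$. Taking $\lambda\bar\rho=\sqrt\eta$ gives $\Theta(\lambda)\ge(2-o(1))\bar\rho$, where $o(1)\to0$ as $\eta\to0$, uniformly in $y$ and $\varepsilon$.

Compare this with the limit at infinity, let $\varepsilon\to0$ using (3.2), and integrate in $y$ against $\nu$. We obtain
$$(2-o(1))\Big(\frac{k(k-2)\sigma_k}{2^kK}\Big)^a\,\Gamma\le1,\qquad\Gamma:=\iint u(x)^au(y)^a|x-y|^2\,d\nu\,d\nu.\tag{3.4}$$

*Step 4: a lower bound for $\Gamma$.* Let $x_0$ be the barycenter of $u^a\nu$. The first variation formula for $u^p(x-x_0)$ and the Cauchy–Schwarz inequality give
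$$k^2\le\int u^a|x-x_0|^2d\nu\cdot\int u^a|uH+p\nabla u|^2d\mu.$$
The last factor equals $\frac{4k}{k-2}E(u,u^{1+a})$, which is at most $\frac{4kK}{k-2}\int u^ad\nu$. Hence $\Gamma\ge k(k-2)/(2K)$. Inserting this in (3.4) and letting $\eta\to0$ gives $Y\ge\frac14k(k-2)\sigma_k^{2/k}$. ∎

**Corollary 3.2.** *Let $k\ge2$, and let $\mu\ne0$ be a compactly supported integral $k$-varifold with $H\in L^2$. Then*
$$\mathcal W(\mu):=\Big(\frac{|\mu|}{\sigma_k}\Big)^{2/k}\frac1{|\mu|}\int|H|^2d\mu\ge k^2,$$
*with equality only for round spheres of multiplicity one.*

*Proof.* For $k=2$ this is the Willmore inequality for varifolds with its equality case; see [LS, §2] and [Sch, Theorem 1.4]. For $k\ge3$, take $u=1$ in Proposition 3.1.

Suppose equality holds, and normalize so that $|\mu|=\sigma_k$ and $\int x\,d\mu=0$. The first variation of the Sobolev quotient at $u=1$ gives $|H|=k$. The second variation gives $\int|\nabla\varphi|^2\ge k\int\varphi^2$ whenever $\int\varphi=0$. Applied to the coordinates, this gives $\int|x|^2\le\sigma_k$. Hence
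$$\int|H+kx|^2\,d\mu=k^2\Big(\int|x|^2d\mu-\sigma_k\Big)\le0.$$
So $\mu$ is stationary in the unit sphere. The cone over it is stationary and integral with density one at the vertex, and is therefore a plane. ∎

## 4. Min-max analysis of time-dependent weights

When we differentiate the mass of a varifold with respect to the metric, its underlying set and multiplicity are held fixed.

**Lemma 4.1.** *Let $(h_t)_{t\in\mathbb R}$ be a smooth periodic family of metrics on a closed manifold $Z$. Suppose $Z$ carries an essential family of $k$-cycles of $h_0$-mass at most $L$. Then for some $t$ there is a nonzero $h_t$-stationary integral $k$-varifold $V$ with*
$$\mathbf M_{h_t}(V)\le L,\qquad\frac d{dt}\mathbf M_{h_t}(V)=0.$$

*Proof.* We may assume that the period is one. Give $Z\times(\mathbb R/\ell\mathbb Z)$ the metric $h_{z/\ell}+dz^2$. The family remains essential when placed in $Z\times\{0\}$. So Theorem 2.1 provides a nonzero stationary integral varifold $V_\ell$ of mass at most $L$.

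These manifolds have uniformly bounded geometry for $\ell\ge1$. By the monotonicity formula, a bounded number of open unit balls centered on $\operatorname{spt}V_\ell$ cover that support. Restrict $V_\ell$ to one component of their union. It remains stationary, its diameter is bounded, and its mass is bounded below. Testing with $\partial_z$ gives
$$\int\operatorname{tr}_Q\dot h_{z/\ell}\,dV_\ell=0.$$

Translate in $z$ and let $\ell\to\infty$. By Allard's compactness theorem [All], a subsequence converges to a nonzero, compactly supported, stationary integral varifold $V'$ in $(Z\times\mathbb R,h_t+dz^2)$, for some $t$. It satisfies $\int\operatorname{tr}_Q\dot h_t\,dV'=0$. Testing with $z\partial_z$ gives $\int|Q\partial_z|^2dV'=0$, so its tangent planes are horizontal. Its projection to $Z$ has the required properties. ∎

**Proposition 4.2.** *Let $\Omega$ be a domain and let $a<0<b$. Let $f\ge0$ be smooth and bounded on $\mathbb R^{n+1}\times[a,b]$, with*
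$$\partial_tf\le\operatorname{tr}_QD^2f\quad\text{for every $k$-plane }Q.\tag{4.1}$$
*If $f(\cdot,0)=0$ outside $\Omega$ and $f(\cdot,b)\not\equiv0$, then $b\le\tau_k(\omega_1^k(\partial\Omega))$.*

*Proof.* Fix $L>\omega_1^k(\partial\Omega)$.

*Step 1: a path in $\{f>0\}$.* Choose $x_1$ and $\varepsilon>0$ so that $f_\varepsilon=f-\varepsilon(|x|^2+(2k+1)t)$ is positive at $(x_1,b)$. This function satisfies (4.1) strictly. Let $\mathcal S$ be the set of points $(x,t)$, $0\le t\le b$, that can be joined to $(x_1,b)$ by a continuous path $s\mapsto(x(s),s)$ in $\{f_\varepsilon>0\}$. This set is bounded. Let $(x_*,t_*)$ maximize $f_\varepsilon$ on its closure.

If $t_*>0$, all nearby points at earlier times belong to $\mathcal S$. Then $D^2f_\varepsilon\le0\le\partial_tf_\varepsilon$ at $(x_*,t_*)$, contradicting the strict inequality. So $t_*=0$, and $\mathcal S$ reaches time zero. After smoothing the path and moving $a$ closer to $0$, we have a smooth curve $x(t)$ with $f(x(t),t)>0$ on $[a,b]$. In particular $x(0)\in\Omega$.

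*Step 2: a closed manifold.* Let $\beta\ge0$ be a smooth convex function on $\mathbb R^{n+1}$ that vanishes on $\overline\Omega$ and is positive outside a ball. Put $\tilde f(x,t)=f(x+x(t),t)+\beta(x+x(t))$. Then
$$\partial_t\tilde f\le\operatorname{tr}_QD^2\tilde f+\dot x(t)\cdot D\tilde f\quad\text{for all }Q.\tag{4.2}$$
There is an annulus $\mathcal A=\{r<|x|<R\}$ outside which $\tilde f>0$ for all $t\in[a,b]$. The function $\tilde f(\cdot,0)$ vanishes on $M=\partial\Omega-x(0)$. Hence $M$ lies in $\mathcal A$ and is homologous to $\partial B_r$.

Regard $\overline{\mathcal A}$ as $\mathbb S^n\times(\text{an arc})$ inside $Z=\mathbb S^n\times\mathbb S^1$. Every sweepout of $M$ is then essential in $Z$. Extend the Euclidean metric to a metric $g$ on $Z$. Extend $\tilde f$ smoothly from $\overline{\mathcal A}$ so that it is positive on $(Z\setminus\mathcal A)\times[a,b]$. For large $\Lambda$, set
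$$F=\Lambda\tilde f\ge0,\qquad g_t=e^{2F(\cdot,t)/k}g.$$

*Step 3: stationary varifolds lose mass.* Let $V\neq0$ be a $g_t$-stationary integral varifold with $m:=\mathbf M_{g_t}(V)\le L$. We claim that
$$\dot m:=\frac d{dt}\mathbf M_{g_t}(V)\le-k^2\sigma_k^{2/k}m^{1-2/k}.\tag{4.3}$$
Let $\mu$ be the weight of $V$ with respect to $g$. Then $m=\int e^Fd\mu$, and stationarity means
$$\int e^F(\operatorname{div}X+DF\cdot X)\,d\mu=0\quad\text{for all }X.\tag{4.4}$$
Thus $H=(DF)^\perp$ and $|H|\le C\Lambda$.

If the support met $Z\setminus\mathcal A$, the monotonicity formula at radius $1/\Lambda$ would give $m\ge c\Lambda^{-k}e^{c\Lambda}$, with $c>0$ independent of $t$, $V$ and $\Lambda$. Fix $\Lambda$ so that this exceeds $L$. Then $\mu$ is supported in the Euclidean annulus. Using (4.2), and (4.4) with $X=DF+\dot x(t)$, we get
$$-\dot m=-\int e^F\partial_tF\,d\mu\ge\int e^F|DF|^2d\mu=\int e^F\big(|\nabla F|^2+|H|^2\big)d\mu.$$

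For $k\ge3$, put $u=e^{F/p}$. Since $u^2\le e^F$, the last integral is at least $\frac{4k}{k-2}E(u)$, and Proposition 3.1 gives (4.3). For $k=2$ it is at least $\int|H|^2\ge16\pi$.

For $k=1$, the varifold is a finite network of smooth arcs, balanced at its vertices [AA]. For almost every direction $e$, the balancing condition forces the maximum and minimum of $x\cdot e$ to occur in the interiors of arcs, where the tangent is orthogonal to $e$. Crofton's formula for the tangent indicatrix then gives $\int|H|\ge2\pi$. Hence $\int e^F|H|^2\ge4\pi^2/\int e^{-F}\ge4\pi^2/m$. This proves (4.3).

*Step 4: conclusion.* Extend $(g_t)_{a\le t\le b}$ to a smooth periodic family. By monotonicity, all nonzero stationary integral $k$-varifolds for these metrics have mass at least some $m_0>0$. Choose $\chi_0\in(0,1)$ with $\chi_0^{k/2}L<m_0$. Choose a smooth function $\chi$ of the same period, equal to $\chi_0$ outside the periodic translates of $(a,b)$, with
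$$\chi_0\le\chi\le1,\qquad\chi(0)=1,\qquad\chi'\ge-1/b.$$

Put $h_t=g_t/\chi(t)$. The metric $h_0$ is Euclidean along $M$, so Lemma 4.1 applies. It gives $t$ and a $g_t$-stationary $V$ with
$$m_0\le m\le\chi(t)^{k/2}L,\qquad\frac{\dot m}m=\frac k2\,\frac{\chi'(t)}{\chi(t)}.$$
The first condition places $t$ in $(a,b)$, modulo the period. Now (4.3) gives
$$-\frac1b\le\chi'(t)\le-2k\chi(t)\Big(\frac{\sigma_k}m\Big)^{2/k}\le-\frac1{\tau_k(L)}.$$
Let $L\downarrow\omega_1^k(\partial\Omega)$. ∎

## 5. Construction of barriers

The first construction uses a Bellman approximation of (2.1). The idea comes from the stochastic representation of curvature flows [BCQ, ST].

**Lemma 5.1.** *Let $0<b<T_k(\Omega)$, and let $\eta>0$ be small. There is a function satisfying the hypotheses of Proposition 4.2 for the parallel domain $\{v_0>-3\eta\}$.*

*Proof.* Let $f_j$ be the bounded viscosity solution of $\partial_tf=\min_Q\operatorname{tr}_QD^2f$ with initial value $e^{jv_0}$, the minimum being over all $k$-planes. Then $v_j=j^{-1}\log f_j$ solves
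$$\partial_tv_j=\min_Q\big(\operatorname{tr}_QD^2v_j+j|Q\,Dv_j|^2\big).$$
Since one can choose $Q\perp Dv_0$, the operator applied to $v_0$ is bounded independently of $j$. Comparison and translation invariance then make the $v_j$ uniformly Lipschitz in $(x,t)$. The operators increase to the operator in (2.1). Stability and uniqueness of viscosity solutions give $v_j\to v$ locally uniformly.

For large $j$, the function $(f_j-e^{-j\eta})_+$ is therefore positive somewhere at time $b$. It vanishes on $\{v_0\le-2\eta\}$ for a short initial time. For each fixed $Q$ it satisfies the constant coefficient inequality (4.1) in the viscosity sense, hence in distributions [Ish]. Mollify it in space-time at a small scale $\varepsilon$, and shift time by $2\varepsilon$. ∎

**Lemma 5.2.** *Let $k<n$, and let $\Omega$ be strictly mean convex. Then $T_{\rm ext}(\Omega)\le\theta_k(\Omega)T_k(\Omega)$, strictly unless $\Omega$ is a ball.*

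*Proof.* Let $M_t$ be the smooth mean curvature flow of $\partial\Omega$ for small $t$, and let $\theta(t)$ be its value of $\theta_k$. Thus $\theta(t)$ is the maximum of $\operatorname{tr}_QA/H$ over tangent subspaces of dimension at most $k$.

For $1\le j\le k$, let $A^{[j]}$ be the derivation induced by $A$ on $\Lambda^jTM_t$. Its eigenvalues are the $j$-fold sums of principal curvatures. The tensor $\theta(0)H\,\mathrm{Id}-A^{[j]}$ is initially nonnegative. In an evolving orthonormal frame it solves $(\partial_t-\Delta)S=|A|^2S$. By Hamilton's strong maximum principle [Ham, Lemma 8.2], it stays nonnegative, and for small $t>0$ its kernel is parallel and has constant rank.

A nonzero kernel contains a simple $j$-vector. The holonomy group is $SO(n)$, because $M_t$ has a strictly convex point. So a nonzero kernel is all of $\Lambda^jTM_t$, and since $j<n$ this makes $M_t$ umbilic. Consequently $\theta(t)\le\theta(0)$ for small $t>0$, strictly unless $\Omega$ is a ball.

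To pass through singularities we use elliptic regularization, as in [CDPY, §§2–3]. Let $u^\varepsilon$ be the smooth solution of
$$\operatorname{div}\frac{Du^\varepsilon}{\sqrt{\varepsilon^2+|Du^\varepsilon|^2}}=-\frac1{\sqrt{\varepsilon^2+|Du^\varepsilon|^2}}\ \text{ in }\Omega,\qquad u^\varepsilon=0\ \text{ on }\partial\Omega.$$
We use three facts from there.

- The functions $u^\varepsilon$ converge uniformly to the arrival time, whose maximum is $T_{\rm ext}$.
- For small $t>0$, the graph of $(u^\varepsilon-t)/\varepsilon$ converges locally smoothly to $M_t\times\mathbb R$.
- On this graph, $B=A/H$ satisfies $\Delta B+\nabla_WB=0$ for a smooth vector field $W$.

Let $q=\max_Q\operatorname{tr}_QB$, over $k$-planes tangent to the graph. Extend a maximizing plane by parallel transport along radial geodesics. This shows that $\Delta q+\nabla_Wq\ge0$ in the support sense. By the maximum principle, $q\le\theta(t)+o(1)$ on $\{u^\varepsilon\ge t\}$ as $\varepsilon\to0$.

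A horizontal plane $Q\perp Du^\varepsilon$ is tangent to the graph, and for it $\operatorname{tr}_QB=-\operatorname{tr}_QD^2u^\varepsilon$. Fix small $0<t_0<t_1$. Choose a smooth $\gamma$ with $\gamma(t_0)=0$ and $\gamma'>0$, such that $\gamma'<1/\theta(0)$ on $[t_0,t_1]$ and $\gamma'<1/\theta(t_1)$ afterwards. For small $\varepsilon$,
$$\operatorname{tr}_QD^2\big(\gamma(u^\varepsilon)\big)\ge-1\quad\text{on }\{u^\varepsilon\ge t_0\},\ \text{ for all }Q\perp Du^\varepsilon.$$
Hence $(\gamma(u^\varepsilon)-t)_+$, extended by zero, is a subsolution of (2.1). By (2.2), $T_k\ge\gamma(\max u^\varepsilon)$. Let $\varepsilon\to0$, optimize $\gamma$, and let $t_0\to0$. This gives
$$T_k\ge\frac{t_1}{\theta(0)}+\frac{T_{\rm ext}-t_1}{\theta(t_1)},$$
which implies both assertions. ∎

The last barrier shows that a slightly bent tube outlives a straight one.

**Lemma 5.3.** *Let $m=n-k\ge1$. For large $R$, the set*
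$$\Omega=\big\{(y,z)\in\mathbb R^{m+1}\times\mathbb R^k:\ (|y|-R)^2+|z|^2+e^{R/2-y_1}<1\big\}$$
*is a contractible, strictly $(m+1)$-convex domain with $\omega_1^k(\partial\Omega)\le\sigma_k$ and $T_{\rm ext}(\Omega)>\frac1{2k}$.*

*Proof.* For $0\le t\le\frac1{2k}$, put
$$\varepsilon=R^{-2},\qquad c=\sqrt{R^2-2mt},\qquad s=|y|-c,\qquad\alpha=1-\varepsilon t.$$
Let $\rho$ solve $\rho'=-2k+\varepsilon t\rho/2$ with $\rho(0)=1$. Then $\rho'\le-1$ and $1-2kt\le\rho\le1$. Inserting the lower bound in the equation gives $\rho\ge\varepsilon/(48k^2)$. Define
$$\Psi_0=\alpha s^2+|z|^2,\qquad G=\rho^{-8}e^{R/2-y_1},\qquad\Psi=\Psi_0+G-\rho,$$
so that $\Omega=\{\Psi(\cdot,0)<0\}$.

At a point where $\Psi=0$, let $\nu$ be a unit vector parallel to $D\Psi$, arbitrary if $D\Psi=0$. Let $\nu_z$ be its $z$-component, and let $\nu'$ be the part of its $y$-component orthogonal to $y$. We claim that
$$|\nu_z|\ge|z|,\qquad|\nu'|^2\le2G/\rho.\tag{5.1}$$
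The first bound follows from $|D\Psi|\le2\sqrt{\Psi_0}+G\le2$. The second is trivial if $G\ge\rho/2$. Otherwise $|D\Psi|\ge2\sqrt{\alpha\Psi_0}-G\ge\sqrt\rho/2$, so $|\nu'|^2\le4G^2/\rho\le2G/\rho$.

Direct computation gives, for large $R$,
$$(\partial_t-\Delta)\Psi_0=\Big(\frac{2\alpha m}{c|y|}-\varepsilon\Big)s^2-2\alpha-2k\ge\frac\varepsilon2s^2-2\alpha-2k,$$
$$D^2\Psi_0(\nu,\nu)\ge2\alpha+2\varepsilon t|\nu_z|^2-3|\nu'|^2.$$
Also $\partial_tG\ge8G/\rho$ and $\operatorname{tr}_{\nu^\perp}D^2G\le G$. Together with (5.1), these yield
$$\partial_t\Psi-\operatorname{tr}_{\nu^\perp}D^2\Psi\ \ge\ \frac{\varepsilon t}2(\Psi_0-\rho)+\frac{2G}\rho-G\ \ge\ (1-\varepsilon)G>0.$$

By compactness, the left side remains positive on $\{|\Psi|\le\eta\}$ for some $\eta>0$. Let $\phi$ be smooth, zero on $(-\infty,0]$, strictly increasing on $[0,\eta]$, and constant afterwards. Then $\phi(-\Psi)$ is a subsolution of the level set equation of mean curvature flow. At $t=\frac1{2k}$ and $(y,z)=(ce_1,0)$, the value of $G$ is exponentially small in $R$, so $\Psi<0$ there. By (2.2), $T_{\rm ext}>\frac1{2k}$.

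It remains to check the geometry at $t=0$. We saw that $D\Psi\neq0$ at boundary points with $G<1/2$. At the other boundary points, $y$ is not parallel to $e_1$, so the component of $D_y\Psi$ orthogonal to $y$ is nonzero. Thus $\partial\Omega$ is smooth.

Next, $D^2\Psi\ge2\Pi-O(1/R)$, where $\Pi$ is the projection onto $\mathbb Ry\oplus\mathbb R^k$. The kernel of $\Pi$ has dimension $m$, so $D^2\Psi$ has positive trace on every $(m+1)$-plane. This is strict $(m+1)$-convexity.

Finally, for $\xi\in\mathbb S^m$, the slice $\Omega\cap\{y/|y|=\xi\}$ is a convex subset of a unit $(k+1)$-ball. It is nonempty exactly for $\xi$ in an open spherical cap, so $\Omega$ is contractible. The boundaries of the slices form a sweepout of $\partial\Omega$. By convexity they have no concentration of mass and have area at most $\sigma_k$. ∎

## 6. Flows with almost maximal lifespan

In this section $\{\mu_t\}$ is as in Theorem 1.3(b), and constants depend only on $n$ and $N$. Put $\delta=1-2nT$ and $r(t)=\sqrt{1-2nt}$.

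The nonincreasing function $(|\mu_t|/\sigma_n)^{2/n}$ has derivative at most $-\frac2n\mathcal W(\mu_t)$ almost everywhere. Corollary 3.2 therefore gives $\delta\ge0$ and, for $t<T$,
$$r(t)^2-\delta\le\Big(\frac{|\mu_t|}{\sigma_n}\Big)^{2/n}\le r(t)^2,\qquad\int_0^T\big(\mathcal W(\mu_t)-n^2\big)dt\le\frac n2\delta.\tag{6.1}$$

**Lemma 6.1.** *Fix a compact interval $I\subset(0,\frac1{2n})$. If $\delta$ is small, then after a rigid motion $\mu_t$ is, for all $t\in I$, a smooth submanifold of multiplicity one that is as close as we wish to $r(t)\mathbb S^n$ in $C^3$.*

*Proof.* Take flows $\mu^j_t$ with $\delta_j\to0$. Translate them so that $0\in\operatorname{spt}\mu^j_{t_j}$ for some $t_j\to\frac1{2n}$. A subsequence converges to an integral Brakke flow $\mu_t$ [Ilm, 7.1]. By (2.3), the limit is nonzero for $t<\frac1{2n}$.

Its initial mass is at most $\sigma_n$, so the argument for (6.1) forces $|\mu_t|=\sigma_nr(t)^n$, and $\mathcal W(\mu_t)=n^2$ for almost every $t$. Almost every slice is thus a round sphere of radius $r(t)$. Half-spaces and shrinking balls are barriers, so these spheres are concentric and span the same affine space. By Brakke's inequality, the limit is the shrinking sphere at every time in $(0,\frac1{2n})$.

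The total masses converge, so no mass escapes to infinity. Then (2.3) shows that the supports converge, uniformly for $t\in I$. Brakke's regularity theorem [Bra, Ton] gives smooth convergence. ∎

**Lemma 6.2.** *A submanifold $M$ sufficiently $C^3$-close to $\mathbb S^n\subset\mathbb R^N$ is a normal graph $\xi$ over a nearby round $n$-sphere $S'$, such that the radial component of $\xi$ has mean zero and*
$$\|\xi\|_{W^{2,2}}^2\le C\big(\mathcal W(M)-n^2\big).$$

*Proof.* Write $\xi=(w,z)$, with $w$ radial and $z$ orthogonal to the affine span of $S'$. Infinitesimal variations through round spheres are the pairs $(w,z)$ whose components are spherical harmonics of degree at most one. By the implicit function theorem, we can choose $S'$ so that $\xi$ is $C^2$-small and orthogonal to them. Since $\mathcal W$ is invariant under similarities, we may compute with $S'=\mathbb S^n$.

We expand to second order. Mixed terms vanish by the symmetry $z\mapsto-z$. For $w=0$,
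$$|M|\approx\sigma_n+\tfrac12\int|\nabla z|^2,\qquad|H|^2\approx n^2+|\Delta z|^2-2n|\nabla z|^2.$$
For $z=0$, the scalar mean curvature is $n-\Delta w-nw$ to first order, and
$$|M|\approx\sigma_n+\tfrac12\int\big(|\nabla w|^2+n(n-1)w^2\big),\qquad\int_MH\approx n\sigma_n+(n-1)\int\Big(|\nabla w|^2+\tfrac{n(n-2)}2w^2\Big).$$
In the latter case we use $\int_MH^2=\int_M(H-\bar H)^2+(\int_MH)^2/|M|$, where $\bar H$ is the mean. Altogether,
$$\sigma_n(\mathcal W-n^2)=\int\Big((\Delta w+nw)^2+n(n-1)(|\nabla w|^2-nw^2)+|\Delta z|^2-n|\nabla z|^2\Big)+O\big(\|\xi\|_{C^2}\|\xi\|^2_{W^{2,2}}\big).$$
On harmonics of degree at least two, $-\Delta\ge2(n+1)$. So the quadratic form is coercive in $W^{2,2}$ and absorbs the remainder. ∎

Fix a smooth radial function $\zeta$ on $\mathbb R^N$ that equals $|x|-1$ near $\{|x|=1\}$, vanishes only on that set, and is constant outside $B_2$.

**Proposition 6.3.** *If $\delta$ is small, then after a translation there is a unit round $n$-sphere $S$ centered at the origin with*
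$$\Big|\int\zeta\,d\mu_0\Big|+\int\zeta^2d\mu_0+d(\mu_0,S)^2\le C\delta.\tag{6.2}$$

*Proof.* By (6.1), some $t_1\in[\frac1{8n},\frac1{4n}]$ has $\mathcal W(\mu_{t_1})-n^2\le C\delta$. Apply Lemmas 6.1 and 6.2 at this time, and put the origin at the center of the resulting sphere. Let $\nu_s$ be the varifold $\mu_t$ dilated by $1/r(t)$, where $s=\int_0^tr^{-2}$. Let $s_1$ correspond to $t_1$. By (6.1),
$$\sigma_n-C\delta\le|\nu_s|\le\sigma_n\qquad(0\le s\le s_1).\tag{6.3}$$

The slice $\nu_{s_1}$ is a graph $\xi$ over a sphere $S'$ of radius $r'$, with $\|\xi\|^2_{W^{2,2}}\le C\delta$ and radial component of mean zero. Its area is $\sigma_n(r')^n+O(\delta)$, so $r'=1+O(\delta)$. It follows that (6.2) holds with $\nu_{s_1}$ in place of $\mu_0$ and $S=S'/r'$. We now transfer this estimate to $\nu_0=\mu_0$.

Fix a smooth compactly supported field $X$ with $X=x$ on $B_3$, and put $U=H+nX$. For $\varphi\in C^1$ constant outside $B_3$, define
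$$\mathcal R_s(\varphi)=\int\varphi\,d\nu_s-\int\varphi\,d\nu_{s_1}+\int_s^{s_1}\!\!\int\big(D\varphi\cdot U+\varphi(n^2-|H|^2)\big)\,d\nu_{s'}\,ds'.$$
The rescaled Brakke inequality says that $\mathcal R_s(\varphi)\ge0$ for $\varphi\ge0$. Corollary 3.2 and (6.3) give $\int(|H|^2-n^2)\,d\nu_s\ge0$ for almost every $s$. Taking $\varphi=1$, we find
$$0\le\mathcal R_s(1)\le C\delta,\qquad\int_s^{s_1}\!\!\int(|H|^2-n^2)\,d\nu_{s'}\,ds'\le C\delta.\tag{6.4}$$
Positivity applied to $\|\varphi\|_\infty\pm\varphi$ now gives the two-sided bound
$$|\mathcal R_s(\varphi)|\le C\delta\|\varphi\|_\infty.\tag{6.5}$$

Put $y(s)=|\int\zeta\,d\nu_s|+\int\zeta^2d\nu_s$ and $e(s)=\int|U|^2d\nu_s$. At every point and for every tangent plane,
$$|X|^2=1+2\zeta+O(\zeta^2),\qquad\operatorname{div}X=n+O(\zeta^2),\qquad D\zeta=X+O(|\zeta|).$$
In particular,
$$\big||H|^2-n^2\big|\le C\big(|\zeta|+|U|+|U|^2\big).\tag{6.6}$$
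The first variation formula gives
$$\int X\cdot U\,d\nu_s=\int\big(n|X|^2-\operatorname{div}X\big)d\nu_s=O(y),$$
$$e=\int\big(|H|^2-2n\operatorname{div}X+n^2|X|^2\big)d\nu_s\le\int(|H|^2-n^2)\,d\nu_s+Cy.$$

So for $\varphi=\zeta$ and $\varphi=\zeta^2$, the inner integral in $\mathcal R_s(\varphi)$ is $O(y+e)$. By (6.4) and (6.5),
$$y(s)\le C\delta+C\int_s^{s_1}(y+e)\le C\delta+C\int_s^{s_1}y.$$
Gronwall's inequality gives $y\le C\delta$ on $[0,s_1]$, and then $\int_0^{s_1}e\le C\delta$.

Finally, let $|\varphi|,|D\varphi|\le1$. Cutting $\varphi$ off between $B_2$ and $B_3$ changes its integrals by $O(\delta)$, since $\nu_s(\mathbb R^N\setminus B_2)\le Cy(s)$. Then (6.5), (6.6) and the Cauchy–Schwarz inequality give
$$\Big|\int\varphi\,d\nu_0-\int\varphi\,d\nu_{s_1}\Big|\le C\sqrt\delta.$$
This completes the proof of (6.2). ∎

## 7. Proof of the main results

*Proof of Theorem 1.1.* Let $0<b<T_k(\Omega)$. Lemma 5.1 and Proposition 4.2 give $b\le\tau_k(\omega_1^k(\{v_0=-3\eta\}))$. As $\eta\to0$, these hypersurfaces converge smoothly to $\partial\Omega$, so their widths converge. Let $b\uparrow T_k(\Omega)$.

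For the unit ball, $T_k=\frac1{2k}$, and parallel slices show that $\omega_1^k\le\sigma_k$. So equality holds. ∎

*Proof of Theorem 1.2.* The inequality in (a), and its strictness away from balls, follow from Lemma 5.2 and Theorem 1.1. The unit ball has $\theta_k=k/n$, $T_{\rm ext}=\frac1{2n}$ and $\omega_1^k=\sigma_k$, so it gives equality.

Now let $\Omega$ be $(n-k)$-convex. By the maximum principle, for small $t>0$ its evolution $\Omega_t\subset\Omega$ is $(n-k)$-convex and strictly mean convex. Its $k$ largest principal curvatures are nonnegative with sum at most $H$, so $\theta_k(\Omega_t)\le1$. Hence
$$T_{\rm ext}(\Omega)-t=T_{\rm ext}(\Omega_t)\le T_k(\Omega_t)\le T_k(\Omega).$$
Letting $t\to0$ and using Theorem 1.1 proves (1.2).

For optimality, consider the ellipsoids $\{|x'|^2+|x''|^2/\ell^2<1\}\subset\mathbb R^{k+1}\times\mathbb R^{n-k}$. Their widths are at most $\sigma_k$. As $\ell\to\infty$ they increase to a cylinder. By stability of viscosity solutions, their extinction times tend to $\frac1{2k}=\tau_k(\sigma_k)$. This proves (b). Part (c) is Lemma 5.3. ∎

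*Proof of Theorem 1.3.* Part (b) is Proposition 6.3 when $\delta$ is small, and otherwise follows from $d\le2\sigma_n$.

We prove (a) for $n\ge2$. Take $E_t$ and $\mu_t$ as in (2.4), and let $T'=\sup\{t:E_t\ne\varnothing\}$. Then $T_{\rm ext}(\Omega)\le T'$, and the Brakke flow survives until $T'$. The volume and perimeter of $E_0$ tend to those of $\Omega$ as $\eta\to0$. After scaling so that $P(E_0)=\sigma_n$, it therefore suffices to show that
$$|E_0|\ge|B_1|-C\delta',\qquad\delta':=1-2nT'\ge\delta.\tag{7.1}$$
We may assume that $\delta'$ is small. Choose the origin as in Proposition 6.3. By construction it is close to the center of the spheres in Lemma 6.1.

At times in a fixed small interval $[t_0,2t_0]$, Lemma 6.1 makes $\mu_t$ a smooth hypersurface enclosing $B_{1/2}$. For almost every such $t$, the reduced boundary of the nonempty bounded open set $E_t$ lies in this hypersurface. So $E_t$ is the enclosed region up to a null set. If $t_0$ is small enough, (2.4) gives $|B_{1/2}\setminus E_0|\le\frac12|B_{1/2}|$. By (6.2), $\mu_0(B_{1/2})\le C\delta'$. The relative isoperimetric inequality then yields
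$$|B_{1/2}\setminus E_0|\le C\delta'.\tag{7.2}$$

Let $Y$ be the radial Lipschitz field with ambient divergence $4^{n+1}\mathbf 1_{B_{1/2}}-\mathbf 1_{B_2}$. It points outward and vanishes outside $B_2$. We have $|Y|=c_0+c_1\zeta+O(\zeta^2)$ for constants $c_0,c_1$, where $c_0\sigma_n=4^{n+1}|B_{1/2}|-|B_1|$. The divergence theorem and (6.2) give
$$4^{n+1}|E_0\cap B_{1/2}|-|E_0|\le\int|Y|\,d\mu_0\le4^{n+1}|B_{1/2}|-|B_1|+C\delta'.$$
Together with (7.2), this proves (7.1).

For $n=1$, let $P(\Omega)=2\pi$ and $\delta=1-2T_{\rm ext}$. By Grayson's theorem [Gra], the outer boundary curve encloses area $\pi(1-\delta)$, so its length is at least $2\pi(1-\delta)$. The inner curves have total length at most $2\pi\delta$ and enclose area at most $\pi\delta^2$. Hence $\mathcal D\le2\delta$. For convex planar domains $\mathcal D=\delta$, so the exponent is optimal.

For optimality when $n\ge2$, take the ellipsoid with semiaxes $1+\varepsilon,1,\dots,1$, scaled to have area $\sigma_n$. It has $\mathcal D\ge c\varepsilon^2$ and $\inf_Sd(\mu_0,S)\ge c\varepsilon$. Its flow is smooth until extinction and preserves the pinching $\kappa_i=(1+O(\varepsilon))H/n$ [Hui]. Therefore
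$$\sigma_n=\int_{M_t}\kappa_1\cdots\kappa_n\ge(1-C\varepsilon^2)\int_{M_t}(H/n)^n.$$
Hölder's inequality gives $\mathcal W(M_t)\le n^2+C\varepsilon^2$. Since $\frac2n\int_0^T\mathcal W\,dt=1$ for this flow, $1-2nT\le C\varepsilon^2$. ∎

### 7.1. Some remarks and problems

The constants in Theorem 1.3 come from compactness and are not explicit. We leave the following questions open.

1. Can the constant in Theorem 1.3(b) be taken independent of $N$?
2. Among domains with given perimeter and volume, does a spherical shell have the longest lifespan? A positive answer would identify the best function of $\mathcal D$ in Theorem 1.3(a).

## References

[AA] W. Allard, F. Almgren, *The structure of stationary one dimensional varifolds with positive density*, Invent. Math. 34 (1976).

[All] W. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972).

[Alm] F. Almgren, *The theory of varifolds*, mimeographed notes, Princeton, 1965.

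[AS] L. Ambrosio, H. M. Soner, *Level set approach to mean curvature flow in arbitrary codimension*, J. Differential Geom. 43 (1996).

[BCNT] B. Brandolini, M. Cicalese, C. Nitsch, C. Trombetti, *A sharp estimate of the extinction time for the mean curvature flow*, 2007.

[BCQ] R. Buckdahn, P. Cardaliaguet, M. Quincampoix, *A representation formula for the mean curvature motion*, SIAM J. Math. Anal. 33 (2001).

[Bra] K. Brakke, *The motion of a surface by its mean curvature*, Princeton, 1978.

[CaM] J. Case, D. Mengesha, *The sharp $L^2$-Michael–Simon inequality*, arXiv:2610.12309.

[CDPY] B. Choi, W. Du, S. C. Park, J. Youn, *Sharp dynamical isoperimetric principle for mean curvature flow*, arXiv:2610.10461.

[CGG] Y.-G. Chen, Y. Giga, S. Goto, *Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations*, J. Differential Geom. 33 (1991).

[CKK] M. Calle, S. Kleene, J. Kramer, *Width and flow of hypersurfaces by curvature functions*, arXiv:0805.1023.

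[CM] T. Colding, W. Minicozzi, *Width and mean curvature flow*, Geom. Topol. 12 (2008).

[ES] L. C. Evans, J. Spruck, *Motion of level sets by mean curvature III*, J. Geom. Anal. 2 (1992).

[FMP] N. Fusco, F. Maggi, A. Pratelli, *The sharp quantitative isoperimetric inequality*, Ann. of Math. 168 (2008).

[Gra] M. Grayson, *The heat equation shrinks embedded plane curves to round points*, J. Differential Geom. 26 (1987).

[Ham] R. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986).

[Hui] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984).

[Ilm] T. Ilmanen, *Elliptic regularization and partial regularity for motion by mean curvature*, Mem. Amer. Math. Soc. 108 (1994).

[Ish] H. Ishii, *On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions*, Funkcial. Ekvac. 38 (1995).

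[LMN] Y. Liokumovich, F. C. Marques, A. Neves, *Weyl law for the volume spectrum*, Ann. of Math. 187 (2018).

[LS] T. Lamm, R. Schätzle, *Optimal rigidity estimates for nearly umbilical surfaces in arbitrary codimension*, Geom. Funct. Anal. 24 (2014).

[Lyt] A. Lytchak, *Euclidean filling inequalities in CAT(0) spaces*, arXiv:2611.13159.

[MN] F. C. Marques, A. Neves, *Existence of infinitely many minimal hypersurfaces in positive Ricci curvature*, Invent. Math. 209 (2017).

[OAI] OpenAI, *Sharp integral fillings in CAT(0) spaces*, preprint, 2026, github.com/openai/math.

[Pit] J. Pitts, *Existence and regularity of minimal surfaces on Riemannian manifolds*, Princeton, 1981.

[Sch] F. Schulze, *Optimal isoperimetric inequalities for surfaces in any codimension in Cartan–Hadamard manifolds*, Geom. Funct. Anal. 30 (2020).

[ST] H. M. Soner, N. Touzi, *A stochastic representation for the level set equations*, Comm. Partial Differential Equations 27 (2002).

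[Ton] Y. Tonegawa, *A second derivative Hölder estimate for weak mean curvature flow*, Adv. Calc. Var. 7 (2014).
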